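\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem*{assumption}{Assumption $\Lambda$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\mathbb{E}_c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\named}[1]{\textup{\textbf{(#1)}}\\}
\title{\Large\textbf{Sharp Sensitivity Analysis for Missing Confounders via Score Balancing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confounders are often recorded for only part of a sample, and standard analyses assume that they are missing at random. We determine the exact range of treatment effects compatible with a given departure from this assumption. The problem is nonconvex, because each way of completing the data produces its own propensity score and outcome regression, and solving it exactly is NP-hard for categorical confounders. We show that this difficulty disappears when a missing confounder is continuous. The sharp bound is then the value of a convex program, whose objective requires only a two-parameter search at each covariate value. The result extends to nonmonotone missingness in longitudinal studies, to general stratum-wise estimands, to simultaneous unmeasured confounding, and to worst-case bounds with no sensitivity parameter. We also give confidence intervals that remain valid when the convex program is solved badly and converge to the sharp bounds when it is solved well.
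\end{abstract}

\noindent{\it Keywords:} missing not at random, partial identification, nonconvex duality, g-formula

\section{Introduction}

Many confounders are neither fully measured nor fully hidden. A medical record gives body mass index for some patients and not for others, and a survey gives income only for those willing to report it. Multiple imputation and complete-case weighting deal with such gaps by assuming that the values are missing at random. That assumption cannot be checked, and it fails if, for example, a patient's weight affects whether she is weighed.

This paper allows missingness to depend on the missing values, up to a stated limit, and asks two questions.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item \emph{Partial identification.} Exactly which treatment effects agree with the data and that limit?
\item \emph{Sensitivity analysis.} Can this set be estimated, with confidence intervals that cover it?
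\end{enumerate}

For a fully hidden confounder, Dorn and Guo \cite{dg} answered both questions in the marginal sensitivity model of \cite{tan}, refining the analysis of \cite{zsb}. Their solution uses the fact that the estimand is \emph{linear} in the unknown weights, and they list more complex estimands as a direction for future work. With a missing confounder, linearity is lost. Reweighting the complete cases changes the strata within which treated and control units are compared.

This nonlinearity is an old obstacle. Horowitz and Manski \cite{hm00,hm06} posed worst-case analysis with missing covariates as a nonlinear program. Later work has obtained bounds for regression parameters \cite{abh,dunias,fp}, or solved polynomial programs for discrete data \cite{duarte24,duarte26}. Other work restricts the missingness mechanism to obtain bounds or point identification \cite{diaz,pena,ywd,zuo}. Nonconvexity also arises in sensitivity analysis for marginal structural models \cite{bonvini}. We know of no earlier tractable formula for the sharp bounds on a nonparametrically adjusted treatment effect when a continuous confounder is missing not at random.

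Our first contribution is such a formula. It applies the quantile balancing bound of \cite{dg} to the augmented inverse propensity weighting (AIPW) score, and treats the two nuisance functions in that score as opposing players. We call this \emph{score balancing}. It has the following properties.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item It is a convex program that always gives valid bounds. The bounds are sharp when a missing confounder is continuous, and their excess is otherwise controlled by a collision probability.
\item It extends to the longitudinal g-formula with nonmonotone missingness. There the sharp bound is an alternating sequence of minimizations and maximizations, in time order.
\item The same duality holds for Lipschitz estimands that are computed stratum by stratum. Taking the bounds of \cite{dg} as the estimand gives a sharp analysis of missing and hidden confounders together.
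\end{enumerate}

Our second contribution is a confidence interval for the identified set. Its validity needs only rate conditions on regressions of the observed data. It does not require the worst case to be unique or even attained.

The proofs build on known ideas. Convexification by a nonatomic variable is classical in optimization \cite{ae,kp} and in partial identification \cite{bmm}, and our rounding step adapts the approximate purification of mixed strategies in \cite{akrrw}. The saddle-point reading of a doubly robust score appears in off-policy evaluation \cite{jh}. Valid inference from an imperfect dual solution follows \cite{dg,dgk,jls}, and we smooth a maximum as in \cite{levis}.

We assume bounded outcomes and strict overlap throughout. Our inference results cover one treatment time and one missingness pattern, and we do not show that the interval's excess length is of order $n^{-1/2}$. The paper is theoretical and contains no simulations.

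\subsection{Setting and background}

A complete record is $F=(X,W,Z,Y)$. Here $Z\in\{0,1\}$ is the treatment, $Y\in[0,1]$ is the outcome, and $V=(X,W)$ is a Euclidean vector of confounders. The variables $O=(X,Z,Y)$ are always observed, while $W$ is observed only when $R=1$. We write $P$ for the law of the observed data and $Q$ for the law of $F$.

Until Section \ref{sec:general}, treatment is unconfounded given $V$. The average treatment effect (ATE) is then
\[
\psi(Q)=\int\{\mu^Q(V,1)-\mu^Q(V,0)\}\,dQ,\qquad \mu^Q(v,z)=\E_Q[Y\mid V=v,Z=z].
\]
Let $P_c=P(F\in\cdot\,,R=1)$ be the complete-case measure and $\Ec[f]=\E[Rf(F)]$ its integral. Conditional expectations under $\Ec$ are conditional on $R=1$. The \emph{nominal odds} of missingness are $\omega(O)=P(R=0\mid O)/P(R=1\mid O)$. Both $P_c$ and $\omega$ are identified. The following condition holds throughout.

\begin{condition}\label{c:overlap}\named{Overlap}
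There are constants $\bar\omega<\infty$ and $\eta>0$ such that $\omega\le\bar\omega$ and $P(Z=z\mid V,R=1)\ge\eta$ for each $z$.
\end{condition}

\section{The sensitivity model}

We impose the odds-ratio bound of \cite{tan} on the missingness indicator.

\begin{assumption}\named{Bounded departure from missing at random}
With probability one, $\Lambda^{-1}\omega(O)\le P(R=0\mid F)/P(R=1\mid F)\le\Lambda\,\omega(O)$.
\end{assumption}

The case $\Lambda=1$ is missing at random. For larger $\Lambda$, the unseen value of $W$ may multiply or divide the odds of being missing by as much as $\Lambda$.

Let $\B$ be the set of measurable functions $\lambda(F)$ with values in $[\Lambda^{-1},\Lambda]$, and put $Q_\lambda=(1+\omega\lambda)P_c$. Call $\lambda$ \emph{balanced} if
\begin{equation}\label{eq:balance}
\Ec[\omega(\lambda-1)\mid O]=0 .
\end{equation}

\begin{proposition}\label{p:compatible}\named{Data-compatible laws}
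A law $Q$ is compatible with $P$ and Assumption $\Lambda$ if and only if $Q=Q_\lambda$ for a balanced $\lambda\in\B$.
\end{proposition}

The identified set is therefore $\{\psi(Q_\lambda):\lambda\in\B\text{ balanced}\}$. It is an interval, because the balanced weights form a convex set on which $\psi$ is continuous (Lemma \ref{l:score}). We denote its endpoints by $\psi^-$ and $\psi^+$. Replacing $Y$ by $1-Y$ negates the ATE, so it is enough to study $\psi^+$.

\subsection{Sharpness and nonconvexity}

Two shortcuts suggest themselves. One can drop (\ref{eq:balance}) and normalize the weights, as \cite{zsb} do in the linear problem. One can also linearize $\psi$ at $\lambda=1$, as in local sensitivity analysis \cite{troxel}, and apply \cite{dg} to the influence function. Neither gives the identified set.

To see this, let $X$ be absent, let $W$ be independent of $(Z,Y)$ among complete cases, and take the following probabilities:
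\begin{equation}\label{eq:example}
\begin{array}{c|cccc}
(Z,Y)&(1,1)&(1,0)&(0,1)&(0,0)\\\hline
R=1&0.1&0.1&0.1&0.4\\
R=0&0&0.3&0&0
\end{array}
\end{equation}
Only $\lambda(W):=\lambda(W,1,0)$ matters, and the effect in stratum $W$ is $1/(2+3\lambda(W))-1/5$.

\begin{proposition}\label{p:hard}\named{The problem is nonconvex}
Let the observed data follow (\ref{eq:example}).
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $W$ is continuous and $\Lambda=3$, the identified set is $[0,2/55]$.
\item Fix a rational $\Lambda>1$. Given a rational number $t$ and a finitely supported law for $W$ with rational probabilities, it is NP-hard to decide whether $\psi^+\ge t$.
\end{enumerate}
\end{proposition}

In case (i), dropping (\ref{eq:balance}) gives $[-6/55,\,2/15]$, which is more than six times too wide. Linearizing gives the single point $\{0\}$, since the influence function at $\lambda=1$ does not involve $W$. The first shortcut is conservative and the second is invalid.

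\section{Partial identification results}

\subsection{Partial identification via score balancing}

Put $M=(1+\Lambda\bar\omega)/\eta$ and $L=1+M$. Throughout this subsection, $\mu(V,Z)$, $\alpha(V,Z)$ and $q(O)$ range over measurable functions with values in $[0,1]$, $[-M,M]$ and $[-L,L]$, respectively. The AIPW score \cite{rrz} with regression $\mu$ and signed weight $\alpha$ is
\[
S=\mu(V,1)-\mu(V,0)+\alpha(V,Z)\{Y-\mu(V,Z)\}.
\]
With $\rho(u)=\max\{\Lambda u,\Lambda^{-1}u\}$, define
\[
\Psi(\mu,\alpha,q)=\Ec\big[S+\omega\{q+\rho(S-q)\}\big],\qquad D(q)=\sup_\mu\min_\alpha\Psi(\mu,\alpha,q).
\]
For fixed $\mu$ and $\alpha$, the best $q$ is the conditional $\Lambda/(\Lambda+1)$ quantile of $S$ given $O$ among complete cases. The resulting value of $\Psi$ is the quantile balancing bound of \cite{dg} for the mean of $S$. Finally, let
\[
\kappa(O)=\sum_w P(W=w\mid O,R=1)^2
\]
be the probability that two complete cases with the same $O$ have the same $W$. We say that $W$ is \emph{continuous} if $\kappa=0$ almost surely. One continuously distributed coordinate is enough.

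\begin{theorem}\label{t:ate}\named{Sharp bounds for the ATE}
Let $\Lambda\ge1$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For any distribution of $W$, $\psi^+=\sup_\mu\min_{\alpha,q}\Psi(\mu,\alpha,q)$.
\item The function $D$ is convex, and
\[
0\le\min_qD(q)-\psi^+\le\tfrac L2(\Lambda-\Lambda^{-1})\,\E\big[(1-R)\sqrt{\kappa(O)}\big].
\]
In particular, $\psi^+=\min_qD(q)$ when $W$ is continuous.
\item For $m=(m_0,m_1)$ and $a=(a_0,a_1)$, put $s_{m,a}=m_1-m_0+a_Z(Y-m_Z)$ and
\[
\ell_v(m,a;q)=\Ec[s_{m,a}+\omega\rho(s_{m,a}-q)\mid V=v].
\]
Then
\begin{equation}\label{eq:pointwise}
D(q)=\E[(1-R)q(O)]+\Ec\Big[\max_{m\in[0,1]^2}\ \min_{a\in[-M,M]^2}\ell_V(m,a;q)\Big].
\end{equation}
\end{enumerate}
\end{theorem}

The two formulas for $\psi^+$ differ only in the order of $\mu$ and $q$, but they pose very different problems. Part (i) is a nonconcave maximization over a whole regression function. It is usable when $W$ has few levels, since it separates over $X$. In parts (ii) and (iii), all of the nonconvexity is confined to a search over the unit square, done separately in each stratum. The inner minimization over $a$ consists of two univariate convex problems.

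Every $q$ gives a valid bound $D(q)\ge\psi^+$. If $W$ has $k$ levels of comparable conditional probability, the best such bound is within $O(k^{-1/2})$ of sharp. Exact computation in that case is NP-hard by Proposition \ref{p:hard}.

Letting $\Lambda$ grow gives worst-case bounds in the sense of \cite{hm00,hm06}. Let $\psi^+_\infty$ be the supremum of the ATE when we assume only that $P(R=1\mid F)>0$ almost surely.

\begin{corollary}\label{c:worst}\named{Bounds with no sensitivity parameter}
The bound $\psi^+$ increases to $\psi^+_\infty$ as $\Lambda\to\infty$. Suppose also that $X$ is absent, $Y$ is binary and $W$ is continuous. Suppose that $\nu_{zy}=P(R=0,Z=z,Y=y)$ and $p_{zy}(W)=P(Z=z,Y=y\mid W,R=1)$ are positive for all $z,y$. Then
\[
\psi^+_\infty=\min_{q\in\R^4}\Big\{q^\top\nu+\Ec\Big[\sup_{\delta\in\R^4_+}\{f(p(W)+\delta)-q^\top\delta\}\Big]\Big\},
\]
where $f(x)=\big(\sum_{z,y}x_{zy}\big)\big(\frac{x_{11}}{x_{11}+x_{10}}-\frac{x_{01}}{x_{01}+x_{00}}\big)$.
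\end{corollary}

Thus a search over all completions of the data reduces to a convex problem in four variables. One can read $q$ as a price for each type of incomplete record. Each stratum buys the records that most increase its contribution to the ATE.

\subsection{Why the duality gap vanishes}

Suppose two weight functions violate (\ref{eq:balance}) in opposite directions, and both give a large ATE. Their average is balanced, but its ATE may be small, because $\psi$ is not concave.

Instead of averaging, cut the covariate space into small cells and toss a coin in each cell to choose which function to use there. The ATE is a sum over strata, so its expected value is the average of the two large values. The constraint (\ref{eq:balance}) conditions on $O$ and averages over $W$. When $W$ is continuous, that average runs over many independent tosses and the violations nearly cancel. A small correction then restores exact balance. The next two subsections apply the same argument more widely.

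\subsection{Nonmonotone missingness and time-varying treatments}\label{sec:long}

Now let $F=(V_1,Z_1,\dots,V_T,Z_T,Y)$, with finitely valued treatments and histories $H_t=(V_1,Z_1,\dots,V_t)$. Fix bounded coefficients $c_t(H_t,z)$. Starting from $g_{T+1}=Y$, define
\begin{equation}\label{eq:g}
\mu_t(H_t,z)=\E_Q[g_{t+1}\mid H_t,Z_t=z],\qquad g_t=\sum_zc_t(H_t,z)\mu_t(H_t,z),\qquad\psi(Q)=\int g_1\,dQ .
\end{equation}
Under sequential unconfoundedness, this g-formula \cite{robins} covers the value of any static, dynamic or randomized regime, and any linear contrast of static regimes.

Let $J\in\{0,\dots,K\}$ be the missingness pattern, with $J=0$ for complete cases. Pattern $j$ reveals a subvector $O_j$ of $F$. Its nominal odds are $\omega_j(O_j)=P(J=j\mid O_j)/P(J=0\mid O_j)$. Assumption $\Lambda$ now says that $P(J=j\mid F)/P(J=0\mid F)$ is within a factor $\Lambda$ of $\omega_j$ for each $j\ge1$. At $\Lambda=1$ this is the complete-case missing value restriction \cite{little,tws}. Condition \ref{c:overlap} becomes $\sum_j\omega_j\le\bar\omega$ and $P(Z_t=z\mid H_t,J=0)\ge\eta$.

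Proposition \ref{p:compatible} carries over, with $\lambda=(\lambda_1,\dots,\lambda_K)$, $Q_\lambda=(1+\sum_j\omega_j\lambda_j)P_c$, and one constraint (\ref{eq:balance}) for each pattern. Given candidate regressions $\mu_t$, form $g_t$ as in (\ref{eq:g}). Given candidate weights $\alpha_t$, take the score of \cite{br}:
\[
S=g_1+\sum_{t=1}^T\alpha_t(H_t,Z_t)\{g_{t+1}-\mu_t(H_t,Z_t)\},\qquad
\Psi(\mu,\alpha,q)=\Ec\Big[S+\sum_j\omega_j\{q_j+\rho(S-q_j)\}\Big].
\]
Each $\mu_t$ takes values in a fixed compact interval containing all the values possible in (\ref{eq:g}). We restrict $|\alpha_t|\le M$, where $M$ bounds the true weights
\[
\alpha_t^Q=\prod_{s\le t}\frac{c_s(H_s,Z_s)}{Q(Z_s\mid H_s)}
\]
over all $Q=Q_\lambda$ with $\lambda\in\B$. Such an $M$ exists because $Q_\lambda(Z_s\mid H_s)\ge\eta/(1+\Lambda\bar\omega)$. We restrict $|q_j(O_j)|\le L$, where $L$ bounds $|S|$.

\begin{condition}\label{c:cont}\named{Continuous confounders}
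Under $P_c$, the following hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For $2\le t\le T$, the law of $V_t$ given $(H_{t-1},Z_{t-1})$ has no atoms.
\item Each pattern $j\ge1$ has a time $t(j)\in\{1,\dots,T+1\}$ such that $O_j$ contains $H_{t(j)-1}$, with $H_0$ empty. If $t(j)\le T$, the law of $H_{t(j)}$ given $O_j$ has no atoms.
\end{enumerate}
\end{condition}

In words, the first incomplete history of each pattern lacks a continuous variable. Any later variables may be present or absent. Patterns that lack only $Z_T$ or $Y$ have $t(j)=T+1$.

\begin{theorem}\label{t:long}\named{Sharp bounds for the g-formula}
It is always true that $\psi^+=\sup_\mu\min_{\alpha,q}\Psi$. Under Condition \ref{c:cont}, let $\beta_t$ consist of $\alpha_{t-1}$ (absent if $t=1$) and the $q_j$ with $t(j)=t$. Then
\[
\psi^+=\min_{\beta_1}\,\sup_{\mu_1}\,\min_{\beta_2}\,\sup_{\mu_2}\cdots\min_{\beta_T}\,\sup_{\mu_T}\,\min_{\beta_{T+1}}\Psi(\mu,\alpha,q),
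\]
and each minimization has a convex objective.
\end{theorem}

Once $\beta_t$ is fixed, every remaining function has $H_t$ among its arguments. The rest of the problem therefore separates over histories, and the search over $\mu_t$ involves one number for each treatment level. The searches are nested, so their cost still grows quickly with $T$.

\subsection{Other estimands and unmeasured confounding}\label{sec:general}

Keep the $K$ patterns, and let $V$ be any subvector of $F$. Call an estimand $\theta(Q)\in\R^k$ \emph{stratum-wise} if
\[
\theta(Q)=\int\phi(V,Q_V)\,dQ,
\]
where $Q_v$ is the law of $F$ given $V=v$, and $\phi$ is bounded and measurable. Let $\Theta$ be its identified set. We write $\|\cdot\|$ for the total variation norm of a measure, which is the $L^1$ norm of its density.

\begin{theorem}\label{t:general}\named{Stratum-wise estimands}
Let $\theta$ be stratum-wise, with $\|\theta(Q_\lambda)-\theta(Q_{\lambda'})\|_1\le L\|Q_\lambda-Q_{\lambda'}\|$ for all $\lambda,\lambda'\in\B$ and some $L$. Suppose that under $P_c$, the law of $V$ given $O_j$ has no atoms for each $j\ge1$. Then the closure of $\Theta$ is convex. For every $\zeta\in\R^k$,
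\begin{equation}\label{eq:support}
\sup_{\theta\in\Theta}\zeta^\top\theta=\min_q\,\sup_{\lambda\in\B}\Big\{\zeta^\top\theta(Q_\lambda)-\sum_j\Ec[\omega_jq_j(\lambda_j-1)]\Big\},
\end{equation}
where the minimum is over bounded functions $q_j(O_j)$.
\end{theorem}

The supremum on the right has no balancing constraint, so it separates over strata. The theorem applies, for instance, to the pair of counterfactual means, and so gives sharp bounds on their ratio. Taking $O_j$ to be empty covers biased selection into the sample. The estimand may also be a bound.

\begin{corollary}\label{c:both}\named{Missing and hidden confounders together}
In the setting of Theorem \ref{t:ate}, let $W$ be continuous. Replace unconfoundedness by the marginal sensitivity model for $Z$ given $V$, with parameter $\Gamma$. Let $\theta^-(Q)$ and $\theta^+(Q)$ be the sharp ATE bounds of \cite{dg} under $Q$. Then the sharp upper bound on the ATE is (\ref{eq:support}) with $\zeta^\top\theta=\theta^+$. The sharp lower bound is the negative of (\ref{eq:support}) with $\zeta^\top\theta=-\theta^-$.
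\end{corollary}

\section{Sensitivity analysis}

We return to the setting of Theorem \ref{t:ate} and estimate (\ref{eq:pointwise}).

\subsection{Sensitivity analysis via score balancing}

Errors in $q$ or $a$ can only raise the bound. An error in the maximizer $m$ lowers it, and ties in that maximization cannot be ruled out. We therefore replace the maximum by a smooth upper bound before debiasing.

Split $2n$ i.i.d.\ observations into halves, and fix a smoothing level $h=h_n>0$. Steps 1--3 use only the first half.
\begin{enumerate}[itemsep=0pt]
\item Form an estimate $\hat\omega\in[0,\bar\omega]$ of $\omega$, and an estimate $\hat p(\cdot\mid v)$ of the complete-case law $p(\cdot\mid v)$ of $(Z,Y)$ given $V=v$. Choose any $\hat q$ with $|\hat q|\le L$. Let $\hat\ell_v(m,a)$ be $\ell_v(m,a;\hat q)$ computed with these estimates.
\item For each $m$ in the grid $\{0,1/n,\dots,1\}^2$, let $\hat a_m(v)$ minimize $\hat\ell_v(m,\cdot)$ over $[-M,M]^2$. Define probabilities $\hat\pi_m(v)\propto\exp\{\hat\ell_v(m,\hat a_m(v))/h\}$ on the grid. With $\hat S_m=s_{m,\hat a_m(V)}$, put
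\[
\hat S=\sum_m\hat\pi_m(V)\{\hat S_m-h\log\hat\pi_m(V)\},\qquad\hat N=\sum_m\hat\pi_m(V)\rho(\hat S_m-\hat q).
\]
\item Form an estimate $\hat\chi$, bounded by $2\Lambda L$, of the regression $\chi(O)=\Ec[\hat N\mid O]$. In this regression the fitted functions are held fixed.
\item Let $\hat\psi^+$ be the average over the second half of
\[
\hat U=R\{\hat S+\hat\omega(\hat N-\hat\chi)\}+(1-R)(\hat q+\hat\chi).
\]
Let $\hat\sigma$ be the larger of the sample standard deviation of $\hat U$ and a fixed constant $\sigma_0>0$.
\end{enumerate}
The upper confidence limit at level $1-\gamma$ is $\hat\psi^++z_{1-\gamma}\hat\sigma/\sqrt n$, where $z_{1-\gamma}$ is the normal quantile. The lower limit is obtained from $1-Y$.

\subsection{Theoretical properties}

Write $\|\cdot\|_2$ for the $L^2(P_c)$ norm, and put
\[
\epsilon_n=\|\hat\omega-\omega\|_2+\big\|\,\|\hat p(\cdot\mid V)-p(\cdot\mid V)\|\,\big\|_2 .
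\]

\begin{condition}\label{c:rates}\named{Rates}
We have $h\log n\to0$, $\epsilon_n^2=o_P(hn^{-1/2})$, and $\|\hat\omega-\omega\|_2\|\hat\chi-\chi\|_2=o_P(n^{-1/2})$.
\end{condition}

For example, if all these errors are $O_P(n^{-1/4-c})$ for some $c>0$, then $h=n^{-c}$ works. The condition asks nothing of $\hat q$, and nothing of the worst-case law.

\begin{theorem}\label{t:inference}\named{Validity and sharpness}
Assume Condition \ref{c:rates}, and let $0<\gamma<1/2$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For any $\hat q$ and any distribution of $W$,
\[
\liminf_{n\to\infty}\mathbb P\big(\psi^+\le\hat\psi^++z_{1-\gamma}\hat\sigma/\sqrt n\big)\ge1-\gamma .
\]
\item $\hat\psi^+=D(\hat q)+O_P(h\log n+\epsilon_n+n^{-1/2})$.
\item Let $\tilde P$ be an estimate of $P$ from the first half, with nominal odds at most $\bar\omega$ and $\|\tilde P-P\|=o_P(1)$. Let $\hat q$ minimize, to within $o_P(1)$, the function $D$ computed under $\tilde P$. If $W$ is continuous, then $\hat\psi^+\xrightarrow{p}\psi^+$.
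\end{enumerate}
\end{theorem}

Combining the upper and lower limits gives an interval that covers the whole identified set with asymptotic probability at least $1-2\gamma$.

\section{Conclusion}

Sharp sensitivity analysis does not require an estimand that is linear in the unknown weights. It is enough that the estimand is computed within strata and that the incomplete records can be spread over a continuum of strata. This gives exact bounds for missing confounders, in point-treatment and longitudinal studies and alongside hidden confounding.

Three questions remain. We do not know whether the dependence on $\kappa$ in Theorem \ref{t:ate} is the best possible. We have not determined when the sharp bound can be estimated at rate $n^{-1/2}$. Finally, our model uses complete cases as its reference, so studies with no complete records need a different starting point.

\appendix
\section{Appendix: proofs}

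We use the general notation of Section \ref{sec:long}. The ATE is the case $T=K=1$ with $c_1(V,z)=2z-1$. Write
\[
w_\lambda=1+\sum_j\omega_j\lambda_j,\qquad r(\lambda)=\sum_j\Ec\big|\Ec[\omega_j(\lambda_j-1)\mid O_j]\big| ,
\]
so that $\lambda$ is balanced exactly when $r(\lambda)=0$. If $\lambda$ is not balanced, $Q_\lambda$ is still a finite measure, and we define $\psi(Q_\lambda)$ by (\ref{eq:g}).

We use the following case of the minimax theorem of \cite{fan}. Let $\mathcal K$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal Y$ be convex. If $\Phi(y,\beta)$ is affine in $y\in\mathcal Y$, and affine and continuous in $\beta\in\mathcal K$, then $\min_\beta\sup_y\Phi=\sup_y\min_\beta\Phi$. Below, $\mathcal K$ is always a product of closed balls in $L^\infty$ spaces, with the weak-$*$ topology.

\subsection{Proof of Proposition \ref{p:compatible}}

Under Assumption $\Lambda$, the law of $F$ on $\{J=j\}$ has density $P(J=j\mid F)/P(J=0\mid F)=\omega_j\lambda_j$ with respect to $P_c$, for some $\lambda\in\B$. Its $O_j$-marginal is observed and has density $\omega_j$. Hence $\lambda$ is balanced, and summing over patterns gives $Q=Q_\lambda$.

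Conversely, let $\lambda$ be balanced. Give $F$ the law $P_c$ on $\{J=0\}$ and the law $\omega_j\lambda_jP_c$ on $\{J=j\}$. This reproduces $P$ and satisfies Assumption $\Lambda$. Unconfoundedness adds no restriction. Indeed, we may generate each variable in $F$ from its conditional law given the past, using its own independent noise, and define potential outcomes by intervention. \qed

\subsection{Proof of Proposition \ref{p:hard}}

Take expectations under the complete-case law of $W$. Balance says that $\E\lambda(W)=1$. Stratum $W$ has relative mass $(7+3\lambda(W))/10$, so for balanced $\lambda$,
\[
\psi(Q_\lambda)=\E[G(\lambda(W))],\qquad G(x)=\frac1{2(2+3x)}-\frac1{10}.
\]
The function $G$ is strictly convex. Therefore
\[
0=G(1)\le\psi(Q_\lambda)\le t^*:=\frac{G(\Lambda)+\Lambda G(\Lambda^{-1})}{\Lambda+1}.
\]
The lower bound is attained at $\lambda=1$. The upper bound is attained exactly when $\lambda=\Lambda$ on a set of probability $1/(\Lambda+1)$ and $\lambda=\Lambda^{-1}$ elsewhere. Such a set exists if $W$ is continuous, and $t^*=2/55$ when $\Lambda=3$. This proves (i).

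For finitely supported $W$ the supremum is attained. Thus $\psi^+\ge t^*$ if and only if some set of values has probability $1/(\Lambda+1)$. We reduce from the NP-complete problem \textsc{Partition}, which asks whether positive integers $x_1,\dots,x_k$ with sum $2b$ have a subset with sum $b$. Fix an integer $N\ge2$ with $(N+1)\Lambda>N+2$. Append
\[
x_{k+1}=Nb,\qquad x_{k+2}=(N+1)(\Lambda+1)b-(N+2)b,
\]
and give $W$ probabilities proportional to $x_1,\dots,x_{k+2}$. A set has probability $1/(\Lambda+1)$ exactly when its sum is $(N+1)b$. Such a set must omit $x_{k+2}>(N+1)b$. It must contain $x_{k+1}$, because $2b<(N+1)b$. So it exists exactly when the \textsc{Partition} instance has a solution. \qed

\subsection{Supporting lemmas}

Write $S_{\mu,\alpha}$ to display the arguments of the score, and $\mu^Q$ for the true regressions in (\ref{eq:g}).

\begin{lemma}\label{l:score}
Let $Q=Q_\lambda$ and $Q'=Q_{\lambda'}$ with $\lambda,\lambda'\in\B$. For all $\mu$ and $\alpha$,
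\[
\int S_{\mu^Q,\alpha}\,dQ=\psi(Q)=\int S_{\mu,\alpha^Q}\,dQ .
\]
Consequently $|\psi(Q)-\psi(Q')|\le L\|Q-Q'\|$.
\end{lemma}

\begin{proof}
At $\mu=\mu^Q$ each residual has conditional mean zero, which gives the first equality. For any $\mu$ we have $\int\alpha_t^Q\mu_t(H_t,Z_t)\,dQ=\int\alpha^Q_{t-1}g_t\,dQ$, with $\alpha_0^Q=1$. So $\int S_{\mu,\alpha^Q}\,dQ$ telescopes to $\int\alpha_T^QY\,dQ$. This does not depend on $\mu$, and taking $\mu=\mu^Q$ shows that it equals $\psi(Q)$. The two equalities give $\psi(Q')-\psi(Q)=\int S_{\mu^Q,\alpha^{Q'}}\,d(Q'-Q)$, and $|S|\le L$.
\end{proof}

\begin{lemma}\label{l:repair}
For every $\lambda\in\B$ there is a balanced $\lambda'\in\B$ with $\|Q_\lambda-Q_{\lambda'}\|\le r(\lambda)$.
\end{lemma}

\begin{proof}
Let $\bar\lambda_j=\Ec[\lambda_j\mid O_j]$. Keep $\lambda_j'=\lambda_j$ where $\bar\lambda_j=1$, and otherwise set
\[
\lambda_j'=\Lambda^{-1}+(\lambda_j-\Lambda^{-1})\frac{1-\Lambda^{-1}}{\bar\lambda_j-\Lambda^{-1}}\ \text{ if }\bar\lambda_j>1,\qquad
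\lambda_j'=\Lambda-(\Lambda-\lambda_j)\frac{\Lambda-1}{\Lambda-\bar\lambda_j}\ \text{ if }\bar\lambda_j<1 .
\]
Then $\lambda'\in\B$ and $\Ec[\lambda'_j\mid O_j]=1$. Given $O_j$, the difference $\lambda_j-\lambda_j'$ does not change sign, so $\Ec[|\lambda_j-\lambda_j'|\mid O_j]=|\bar\lambda_j-1|$. Multiply by $\omega_j$, integrate, and sum over $j$.
\end{proof}

The next lemma is the main tool. Let $V$ be a subvector of $F$, and let $\mathcal X$ be a nonempty set of vector-valued functions of $F$. Given $x^1,\dots,x^s\in\mathcal X$ and a Borel partition $A_1,\dots,A_s$ of the range of $V$, their \emph{pasting} is $x=\sum_lx^l1\{V\in A_l\}$. Suppose $\mathcal X$ is closed under pasting.

A map $u$ from $\mathcal X$ to random variables is \emph{local} if, for every pasting, $u(x)=u(x^l)$ almost everywhere on $\{V\in A_l\}$. Pointwise functions of $F$ and of local maps are local. If $u$ is local and $V$ is a function of $C$, then $\Ec[u\mid C]$ is local.

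\begin{lemma}\label{l:exchange}
Let $u_0,\dots,u_k$ be uniformly bounded local maps, and let $C_1,\dots,C_k$ be functions of $F$. For $i\ge1$, suppose $|u_i(x)-u_i(x')|\le d_i(C_i)$ for all $x,x'$, with $d_i$ bounded, and put $\kappa_i(C_i)=\sum_vP_c(V=v\mid C_i)^2$. For functions $|\beta_i|\le M_i$, let
\[
\Phi(x,\beta)=\Ec\Big[u_0(x)+\sum_{i\ge1}\beta_i(C_i)u_i(x)\Big].
\]
Then
\[
0\le\min_\beta\sup_x\Phi-\sup_x\min_\beta\Phi\le\Delta:=\sum_{i\ge1}\tfrac{M_i}2\,\Ec[d_i\sqrt{\kappa_i}].
\]
\end{lemma}

\begin{proof}
The first inequality always holds. For the second, let $\Phi^*=\sup_x\min_\beta\Phi$. Minimizing over $\beta$ shows that for every $x$,
\begin{equation}\label{eq:penalty}
\Ec[u_0(x)]-\sum_{i\ge1}M_i\,\Ec\big|\Ec[u_i(x)\mid C_i]\big|\le\Phi^* .
\end{equation}
Fix $x^1,\dots,x^s$ and a probability vector $\pi$, and put $\bar u_i=\sum_l\pi_lu_i(x^l)$. Let $\Pi_1,\Pi_2,\dots$ be nested finite Borel partitions of the range of $V$ that together separate points. For each $A\in\Pi_N$, draw an index $I_A$ from $\pi$, independently across cells. Let $x^I$ be the pasting that uses $x^{I_A}$ on $\{V\in A\}$, and write $\mathbf E$ for expectation over these draws.

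By locality, $\mathbf E\,\Ec[u_0(x^I)]=\Ec[\bar u_0]$. For $i\ge1$, locality also gives
\[
\Ec[u_i(x^I)-\bar u_i\mid C_i]=\sum_{A\in\Pi_N}\Ec\big[\{u_i(x^{I_A})-\bar u_i\}1\{V\in A\}\mid C_i\big].
\]
For a fixed value of $C_i$, the summands are independent with mean zero. The summand for $A$ lies in an interval of length $d_iP_c(V\in A\mid C_i)$, so its variance is at most a quarter of that length squared. Hence
\[
\mathbf E\big|\Ec[u_i(x^I)-\bar u_i\mid C_i]\big|\le\frac{d_i}2\Big(\sum_{A\in\Pi_N}P_c(V\in A\mid C_i)^2\Big)^{1/2}.
\]
The last sum is the probability that two conditionally independent copies of $V$ fall in the same cell. It decreases to $\kappa_i$ as $N\to\infty$.

Apply (\ref{eq:penalty}) to $x^I$, take $\mathbf E$, and use the triangle inequality and dominated convergence. This gives
\[
\min_\beta\sum_l\pi_l\Phi(x^l,\beta)=\Ec[\bar u_0]-\sum_{i\ge1}M_i\,\Ec\big|\Ec[\bar u_i\mid C_i]\big|\le\Phi^*+\Delta .
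\]
Now apply the minimax theorem, with $\mathcal Y$ the set of finitely supported distributions on $\mathcal X$. It yields $\min_\beta\sup_x\Phi\le\Phi^*+\Delta$.
\end{proof}

\subsection{Proof of Theorems \ref{t:ate} and \ref{t:long}}

Define
\[
\Lag(\lambda,\mu,\alpha,q)=\Ec[w_\lambda S_{\mu,\alpha}]-\sum_j\Ec[\omega_jq_j(\lambda_j-1)]
=\Ec\Big[S+\sum_j\omega_j\{q_j+\lambda_j(S-q_j)\}\Big].
\]
This is affine in $\lambda$, and jointly affine and weak-$*$ continuous in $(\alpha,q)$. Maximizing pointwise gives $\sup_{\lambda\in\B}\Lag=\Psi$.

\paragraph{Removing the constraints.} We claim that
\begin{equation}\label{eq:start}
\psi^+=\sup_{\lambda\in\B,\,\mu}\ \min_{\alpha,q}\Lag .
\end{equation}
If $\lambda$ is balanced and $\mu=\mu^{Q_\lambda}$, then Lemma \ref{l:score} gives $\Lag=\psi(Q_\lambda)$ for all $(\alpha,q)$. So the right side is at least $\psi^+$.

For arbitrary $(\lambda,\mu)$, choose $\alpha=\alpha^{Q_\lambda}$ and $q_j=L\,\mathrm{sign}\,\Ec[\omega_j(\lambda_j-1)\mid O_j]$. Then $\Lag=\psi(Q_\lambda)-Lr(\lambda)$. By Lemmas \ref{l:score} and \ref{l:repair}, this is at most $\psi(Q_{\lambda'})\le\psi^+$ for a balanced $\lambda'$. This proves (\ref{eq:start}).

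For fixed $\mu$, the minimax theorem exchanges $\sup_\lambda$ and $\min_{\alpha,q}$ in (\ref{eq:start}). This proves Theorem \ref{t:ate}(i) and the first claim of Theorem \ref{t:long}.

\paragraph{The ATE.} By the minimax theorem, $D(q)=\sup_{\lambda,\mu}\min_\alpha\Lag$. By Lemma \ref{l:score}, $\sup_\mu\min_\alpha\Ec[w_\lambda S]=\psi(Q_\lambda)$. Therefore
\begin{equation}\label{eq:dual}
D(q)=\sup_{\lambda\in\B}\{\psi(Q_\lambda)-\Ec[\omega q(\lambda-1)]\}.
\end{equation}
So $D$ is convex. Restricting to balanced $\lambda$ shows that the right side of (\ref{eq:dual}) is at least $\psi^+$ for every bounded $q$.

Apply Lemma \ref{l:exchange} with $V=(X,W)$, $x=(\lambda,\mu(V,0),\mu(V,1))$, and
\[
u_0=w_\lambda g_1-M\big|\Ec[w_\lambda\{Y-\mu(V,Z)\}\mid V,Z]\big|,\qquad u_1=-\omega(\lambda-1).
\]
Take $C_1=O$, $M_1=L$ and $d_1=(\Lambda-\Lambda^{-1})\omega$. Both maps are local, and $\Phi(x,q)=\min_\alpha\Lag$. Thus $\sup_x\min_q\Phi=\psi^+$ by (\ref{eq:start}), while $\min_q\sup_x\Phi=\min_qD(q)$. Since $\Ec[\omega\sqrt\kappa]=\E[(1-R)\sqrt\kappa]$, part (ii) follows.

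For part (iii), note that
\[
\Psi=\E[(1-R)q]+\Ec\big[\ell_V(\mu(V,\cdot),\alpha(V,\cdot);q)\big].
\]
The function $\ell_v(m,a;q)$ is measurable in $v$ and continuous on a compact set of $(m,a)$. It therefore has measurable optimizers \cite[Theorem 18.19]{ab}, and both optimizations can be done pointwise.

\paragraph{The g-formula.} For fixed $\beta_1,\mu_1,\dots,\beta_{t-1},\mu_{t-1}$, let
\[
\Psi_t=\sup_{\lambda,\mu_t,\dots,\mu_T}\ \min_{\beta_t,\dots,\beta_{T+1}}\Lag .
\]
By (\ref{eq:start}), $\Psi_1=\psi^+$. By the minimax theorem, $\Psi_{T+1}=\min_{\beta_{T+1}}\Psi$. It remains to prove that $\Psi_t=\min_{\beta_t}\sup_{\mu_t}\Psi_{t+1}$ for $t\le T$.

Apply Lemma \ref{l:exchange} with $V=H_t$ and $x=(\lambda,\mu_t,\dots,\mu_T)$. The set of such $x$ is closed under pasting, because $H_t$ is part of $H_s$ for $s\ge t$. Minimizing $\Lag$ over $\beta_{t+1},\dots,\beta_{T+1}$ replaces the terms that contain those multipliers by the $P_c$-integrals of
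\[
-M\big|\Ec[w_\lambda(g_{s+1}-\mu_s)\mid H_s,Z_s]\big|\quad(s\ge t),\qquad
-L\big|\Ec[\omega_j(\lambda_j-1)\mid O_j]\big|\quad(t(j)>t).
\]
Each conditioning variable here contains $H_t$, by Condition \ref{c:cont}(b) in the second case. So these maps are local. The term $w_\lambda g_1$ and the terms with already fixed multipliers are pointwise functions of $x$ and $F$, so they are local too. Let $u_0$ be the sum of all these maps.

The remaining terms are those that contain $\beta_t$. They pair $\alpha_{t-1}(H_{t-1},Z_{t-1})$ with the local map $w_\lambda(g_t-\mu_{t-1})$. For $t(j)=t$, they pair $q_j(O_j)$ with the local map $-\omega_j(\lambda_j-1)$. By Condition \ref{c:cont}, $H_t$ has no atoms given any of these conditioning variables. Hence $\Delta=0$, and
\[
\Psi_t=\min_{\beta_t}\sup_x\Phi(x,\beta_t)=\min_{\beta_t}\sup_{\mu_t}\Psi_{t+1}.
\]
The objective is a supremum of affine functions of $\beta_t$, so it is convex. \qed

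\subsection{Proof of Corollary \ref{c:worst}}

Write $\psi^+(\Lambda)$ for the bound at level $\Lambda$. It is nondecreasing and at most $\psi^+_\infty$.

As in Proposition \ref{p:compatible}, any law with $P(R=1\mid F)>0$ has the form $Q=wP_c$, where $w=1+\omega\lambda$ and $\lambda\ge0$ satisfies (\ref{eq:balance}). Truncate $\lambda$ to $[1/k,k]$ and apply Lemma \ref{l:repair} with $\Lambda=k$. By dominated convergence, this gives laws $Q_k=w_kP_c$, compatible at level $k$, with $w_k\to w$ in $L^1(P_c)$.

The regression under $Q_k$ is $\Ec[w_kY\mid V,Z]/\Ec[w_k\mid V,Z]$, whose denominator is at least one. It therefore converges in $P_c$-measure to $\mu^Q(V,Z)$. By overlap, this convergence holds at both values of $z$. The regressions are bounded, so $\psi(Q_k)\to\psi(Q)$. Hence $\psi^+(\Lambda)\uparrow\psi^+_\infty$.

In the binary case, put $\delta_{zy}=\omega(z,y)\lambda(W,z,y)p_{zy}(W)$. The right side of (\ref{eq:dual}) becomes
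\[
D_\Lambda(q)=q^\top\nu+\Ec\Big[\max_\delta\{f(p(W)+\delta)-q^\top\delta\}\Big].
\]
Here $\delta$ ranges over a box that increases to the open positive orthant as $\Lambda\to\infty$. By monotone convergence and continuity of $f$, the function $D_\Lambda$ increases to the objective $D_\infty$ in the corollary. Thus $D_\infty(q)\ge\psi^+_\infty$ for all $q$.

By Theorem \ref{t:ate}, there are vectors $q_\Lambda$ with $D_\Lambda(q_\Lambda)=\psi^+(\Lambda)\le1$. In (\ref{eq:dual}) at level $2$, take $\lambda=1/2$ where $q_{zy}>0$ and $\lambda=2$ elsewhere. This gives $D_2(q)\ge-2+\frac12\sum\nu_{zy}|q_{zy}|$. Since $D_2\le D_\Lambda$ for $\Lambda\ge2$, the vectors $q_\Lambda$ are bounded. Let $q^*$ be a limit point as $\Lambda\to\infty$.

For fixed $\Lambda_0$, the function $D_{\Lambda_0}$ is continuous, and $D_{\Lambda_0}(q_\Lambda)\le\psi^+_\infty$ for $\Lambda\ge\Lambda_0$. Hence $D_{\Lambda_0}(q^*)\le\psi^+_\infty$. Letting $\Lambda_0\to\infty$ gives $D_\infty(q^*)\le\psi^+_\infty$. \qed

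\subsection{Proof of Theorem \ref{t:general} and Corollary \ref{c:both}}

We have $\theta(Q_\lambda)=\Ec[u(\lambda)]$, where $u(\lambda)=\Ec[w_\lambda\mid V]\,\phi(V,(Q_\lambda)_V)$ is bounded and local. By Lemma \ref{l:repair},
\begin{equation}\label{eq:dist}
\inf_{\theta\in\Theta}\|\theta(Q_\lambda)-\theta\|_1\le Lr(\lambda).
\end{equation}
It follows that
\[
\sup_{\theta\in\Theta}\zeta^\top\theta=\sup_{\lambda\in\B}\{\zeta^\top\theta(Q_\lambda)-L\|\zeta\|_\infty r(\lambda)\}.
\]
Apply Lemma \ref{l:exchange} with $u_0=\zeta^\top u$, $u_j=-\omega_j(\lambda_j-1)$, $C_j=O_j$ and $M_j=L\|\zeta\|_\infty$. Since $\Delta=0$, this gives (\ref{eq:support}) with $|q_j|\le M_j$. Larger $q_j$ cannot lower the minimum, as one sees by restricting to balanced $\lambda$.

For convexity, let $\theta_0$ lie in the convex hull of $\Theta$. Apply Lemma \ref{l:exchange} with $u_0=0$ and the same maps $u_j$, now with $M_j=L$. Add the $k$ coordinates of $u(\lambda)-\theta_0/\Ec[1]$ as further maps, with constant conditioning variables and multipliers $\beta\in[-1,1]^k$. The marginal law of $V$ has no atoms, so again $\Delta=0$.

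For any multipliers, restricting to balanced $\lambda$ gives $\sup_\lambda\Phi\ge\sup_{\theta\in\Theta}\beta^\top(\theta-\theta_0)\ge0$. The lemma therefore gives
\[
\inf_{\lambda\in\B}\{\|\theta(Q_\lambda)-\theta_0\|_1+Lr(\lambda)\}=0 .
\]
By (\ref{eq:dist}), $\theta_0$ is in the closure of $\Theta$. This proves Theorem \ref{t:general}.

For the corollary, we use Theorem 2 and Proposition 2 of \cite{dg}, in the form given in \cite{dgk}. They say that the identified set for the ATE under $Q$ is $[\theta^-(Q),\theta^+(Q)]$, and that each endpoint is a difference of sharp bounds on the two counterfactual means. The upper bound on the treated mean is
\[
\inf_{b}\int\big\{ZY+(1-Z)\E_Q[f_b\mid V,Z=1]\big\}\,dQ,\qquad f_b=b+\max\{\Gamma(Y-b),\Gamma^{-1}(Y-b)\}.
\]
Here $b=b(V)$ ranges over measurable functions into $[0,1]$. The other three bounds follow by exchanging the arms or replacing $Y$ by $1-Y$.

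The infimum can be taken pointwise, so this bound is stratum-wise. For fixed $b$, the integral equals
\[
\int Z(Y-f_b)\,dQ+\int\E_Q[f_b\mid V,Z=1]\,dQ,
\]
with $f_b\in[0,\Gamma]$. Lemma \ref{l:score}, applied with outcome $f_b/\Gamma$, shows that this is Lipschitz in $Q$ uniformly in $b$. So the infimum is Lipschitz too, and Theorem \ref{t:general} applies to $(\theta^-,\theta^+)$.

Any model for the hidden confounder can be combined with any compatible $Q$, by drawing $R$ from its conditional law given $F$. The identified set is therefore the union of the intervals $[\theta^-(Q),\theta^+(Q)]$ over compatible $Q$. Its endpoints are $\inf\theta^-$ and $\sup\theta^+$. \qed

\subsection{Proof of Theorem \ref{t:inference}}

Condition on the first half of the sample. Below, $C$ denotes constants that depend only on $\Lambda$, $\bar\omega$ and $\eta$. Write
\[
\ell_m=\ell_V(m,\hat a_m;\hat q),\qquad\hat\ell_m=\hat\ell_V(m,\hat a_m),\qquad e(V)=\sup_{m,a}|\hat\ell_V(m,a)-\ell_V(m,a;\hat q)| .
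\]
The integrands defining $\ell$ and $\hat\ell$ are bounded, so
\[
e(V)\le C\big\{\|\hat p(\cdot\mid V)-p(\cdot\mid V)\|+\Ec[|\hat\omega-\omega|\mid V]\big\},
\]
and hence $\|e\|_2\le C\epsilon_n$.

\paragraph{The mean of $\hat U$.} We have $\E[(1-R)\hat\chi]=\Ec[\omega\hat\chi]$ and $\Ec[\omega\chi]=\Ec[\omega\hat N]$. These give
\begin{equation}\label{eq:mean}
\E\hat U=\E[(1-R)\hat q]+\Ec\Big[\sum_m\hat\pi_m(\ell_m-h\log\hat\pi_m)\Big]+\Ec[(\hat\omega-\omega)(\chi-\hat\chi)].
\end{equation}
The last term is $o_P(n^{-1/2})$ by Cauchy--Schwarz.

By the definition of $\hat\pi$, we have $h\log\sum_me^{\hat\ell_m/h}=\sum_m\hat\pi_m(\hat\ell_m-h\log\hat\pi_m)$. Hoeffding's lemma, applied to $\ell_m-\hat\ell_m\in[-e(V),e(V)]$ under $\hat\pi$, then gives
\begin{align*}
\max_m\ell_m\le h\log\sum_me^{\ell_m/h}&=h\log\sum_me^{\hat\ell_m/h}+h\log\sum_m\hat\pi_me^{(\ell_m-\hat\ell_m)/h}\\
&\le\sum_m\hat\pi_m(\ell_m-h\log\hat\pi_m)+\frac{e(V)^2}{2h}.
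\end{align*}
The function $\ell_V$ is $C$-Lipschitz in $m$. So the maximum of $\ell_m$ over the grid is at least $\max_{m\in[0,1]^2}\min_a\ell_V(m,a;\hat q)-C/n$. With (\ref{eq:pointwise}), (\ref{eq:mean}) and Condition \ref{c:rates}, this yields
\begin{equation}\label{eq:lower}
\E\hat U\ge D(\hat q)-o_P(n^{-1/2})\ge\psi^+-o_P(n^{-1/2}).
\end{equation}
In the other direction, $\ell_m\le\min_a\ell_V(m,a;\hat q)+2e(V)$, and the entropy of $\hat\pi$ is at most $2\log(n+1)$. Therefore
\begin{equation}\label{eq:upper}
\E\hat U\le D(\hat q)+C\epsilon_n+2h\log(n+1)+o_P(n^{-1/2}).
\end{equation}

\paragraph{Parts (i) and (ii).} The summands $\hat U$ are conditionally i.i.d.\ and uniformly bounded. Hence $\hat\psi^+-\E\hat U=O_P(n^{-1/2})$, and (ii) follows from (\ref{eq:lower}) and (\ref{eq:upper}).

Let $\sigma_n^2$ be their conditional variance, and write $z=z_{1-\gamma}>0$. Then $\hat\sigma=\max\{\sigma_n,\sigma_0\}+o_P(1)$. By (\ref{eq:lower}), a failure of coverage requires
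\[
\sqrt n(\hat\psi^+-\E\hat U)<-z\max\{\sigma_n,\sigma_0\}+o_P(1).
\]
If $\sigma_n\ge z\sigma_0\sqrt\gamma/2$, the Berry--Esseen theorem bounds the conditional probability of this event by $\gamma+o_P(1)$. Otherwise Chebyshev's inequality bounds it by $\gamma/4+o_P(1)$. Averaging over the first half proves (i).

\paragraph{Part (iii).} Let $\tilde P_c$, $\tilde\omega$ and $\tilde D$ be computed under $\tilde P$. The $O$-marginals of $\omega P_c$ and $\tilde\omega\tilde P_c$ are the laws of $O$ on $\{R=0\}$ under $P$ and $\tilde P$. Since $\omega$ and $\tilde\omega$ are functions of $O$, it follows that
\[
\Ec|\omega-\tilde\omega|\le(1+\bar\omega)\|\tilde P-P\| .
\]
Hence $\|\omega P_c-\tilde\omega\tilde P_c\|\le C\|\tilde P-P\|$. The quantity $\Psi$ is a sum of integrals of bounded functions against $P_c$ and $\omega P_c$, so $\sup_q|\tilde D(q)-D(q)|\le C\|\tilde P-P\|$. Therefore $D(\hat q)=\min_qD(q)+o_P(1)$. For continuous $W$ this minimum is $\psi^+$ by Theorem \ref{t:ate}, and (ii) completes the proof. \qed

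\end{document}
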